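\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}[2]{[#1,#2]}
\newcommand{\hull}[1]{\langle #1 \rangle}
\DeclareMathOperator\TDD{\mathsf{TDD}}

\newenvironment{proof}{\par \noindent \textbf{Proof.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{TD-Delaunay dimension of supremum sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every TD-Delaunay complex of $\RR^{d-1}$ is the supremum section of $d$ linear orders, and hence has Dushnik-Miller dimension at most $d$.
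Gonçalves and Isenmann~\cite{GI} refuted the conjectured converse with a supremum section of four orders that is not a TD-Delaunay complex of $\RR^3$.
We show that no bounded number of extra dimensions repairs the conjecture.
For every fixed $d\ge 4$, the dimension needed to realize all the $n$-vertex supremum sections of $d$ orders is $\Theta(n)$.
It is $(1+o(1))n$ when $d\to\infty$ and $d=o(n)$.
We also refute the much weaker form of the conjecture that concerns graphs: there is a graph of Dushnik-Miller dimension $4$ which is not a subgraph of any TD-Delaunay graph of $\RR^3$.
\end{abstract}

\section{Introduction}

Dushnik and Miller~\cite{DM} defined the dimension of a poset as the least number of linear orders having this poset as their intersection.
For a graph or a simplicial complex, one applies this definition to the faces ordered by inclusion.
By a theorem of Schnyder~\cite{Schnyder}, the graphs of dimension at most $3$ are the planar graphs.
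In higher dimensions the basic objects are the supremum sections, also called Scarf complexes~\cite{Scarf,BPS,Ossona}.
Any $d$ linear orders on a finite set define such a complex, and the complexes of dimension at most $d$ are exactly their subcomplexes.
No geometric description is known for $d\ge 4$.
Graphs of dimension $4$ may already have quadratically many edges~\cite{Felsner} and arbitrarily large chromatic number~\cite{CPST}.

A candidate for such a description comes from Delaunay triangulations for convex distance functions~\cite{CD}.
Replacing empty disks by empty homothets of an equilateral triangle gives the TD-Delaunay graphs, which Chew~\cite{Chew} used as plane spanners.
Bonichon \textit{et al.}~\cite{BGHI} showed that their subgraphs are precisely the planar graphs.
With homothets of a regular simplex one obtains the TD-Delaunay complexes of $\RR^{d-1}$, and these are supremum sections of $d$ orders.
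Mary~\cite{Mary} conjectured the converse, a question also raised by Evans \textit{et al.}~\cite{EFKU}.
Gonçalves and Isenmann~\cite{GI} disproved it with a triangulated tetrahedron on eight vertices, which is a supremum section of four orders but not a TD-Delaunay complex of $\RR^3$.
Their proof relies on the small number of orders and on faces with more than two vertices.
It therefore leaves two questions, on which we know of no later progress.
Is the conjecture true if a few more dimensions are allowed?
Is it true for graphs, the setting of Schnyder's theorem?

We answer both questions negatively.
Let $t_d(n)$ be the least $k$ such that every $n$-vertex supremum section of $d$ orders is a TD-Delaunay complex of $\RR^{k-1}$.
The example of~\cite{GI} gives $t_4(8)\ge 5$.
We prove that for all $n>d\ge 4$,
\[
\left\lfloor \frac{n-d}{4}\right\rfloor \;\le\; t_d(n) \;\le\; n+d ,
\]
and that the upper bound is asymptotically exact when $d\to\infty$ and $d=o(n)$.
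The lower bounds are attained by triangulated simplices.
We then construct a graph of Dushnik-Miller dimension $4$ that is contained in no TD-Delaunay graph of $\RR^3$.
This is best possible, since every such graph is contained in a TD-Delaunay graph of $\RR^4$.

Section~\ref{sec:dm} recalls representations and introduces their hulls.
Section~\ref{sec:td} deals with TD-Delaunay complexes and gives the upper bounds.
In Section~\ref{sec:stair} we show that some order relations can be read from a supremum section, however many orders are used to represent it.
Section~\ref{sec:lower} derives the linear lower bounds, and Section~\ref{sec:graph} contains the counter-example for graphs.

\section{Dushnik-Miller dimension of simplicial complexes}\label{sec:dm}

All complexes are finite abstract simplicial complexes, and a graph is regarded as a complex whose faces have at most two elements.
We write $\dim_{DM}(\Delta)$ for the Dushnik-Miller dimension of the inclusion poset of $\Delta$.

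\subsection{Representations}

\begin{definition}
A \emph{$d$-representation} on a finite non-empty set $V$ is a list $R=(\le_1,\ldots,\le_d)$ of linear orders on $V$, repetitions being allowed.
An element $v$ \emph{dominates} $F\subseteq V$ in $\le_i$ if $f\le_i v$ for all $f\in F$.
The \emph{supremum section} $\Sigma(R)$ consists of the sets $F$ such that every element of $V$ dominates $F$ in some order.
We call $R$ \emph{proper} if every element of $V$ is a vertex of $\Sigma(R)$, that is, if no element is below another one in all the orders.
\end{definition}

Thus a non-empty set $F$ fails to be a face exactly when it has a \emph{witness}, an element $w$ such that $w<_i\max_{\le_i}F$ for every $i$.
The following facts are immediate and will be used without mention.
If $F$ is a face and $v\notin F$, then $v$ is strictly above $F$ in some order.
Each element of a face is the maximum of this face in some order, so faces have at most $d$ elements.
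A face remains a face when one adds an order, or deletes an element outside it.

\begin{theorem}[Ossona de Mendez~\cite{Ossona}]\label{thm:ossona}
A complex $\Delta$ satisfies $\dim_{DM}(\Delta)\le d$ if and only if $\Delta\subseteq\Sigma(R)$ for some $d$-representation $R$ on its vertex set.
\end{theorem}

\begin{theorem}[Bauer and Isenmann~\cite{BI}, see also~\cite{BPS}]\label{thm:contractible}
Every supremum section is collapsible, and in particular contractible.
\end{theorem}

Let $R$ be a proper $d$-representation on $W$, and let $M=\{M_1,\ldots,M_d\}$ be a set of new elements.
A \emph{suspension} $R^+$ of $R$ is a $d$-representation on $W\cup M$ whose $i$-th order lists first $M\setminus\{M_i\}$ in any way, then $W$ according to $\le_i$, and finally $M_i$.
The elements of $M$ are called \emph{outer} and those of $W$ \emph{inner}.
The subcomplex of $\Sigma(R^+)$ induced by $W$ is $\Sigma(R)$.

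\begin{theorem}[Scarf~\cite{Scarf}, see~\cite{BPS,FK}]\label{thm:scarf}
The complex $\Sigma(R^+)$ is a triangulation of a $(d-1)$-simplex, and its boundary consists of the proper subsets of $M$.
\end{theorem}

Since it has faces with $d$ elements, $\Sigma(R^+)$ has Dushnik-Miller dimension exactly $d$.

\subsection{Hulls}

Given a representation $Q$ on $V$, the \emph{hull} of a non-empty set $X\subseteq V$ is
\[
\hull{X}=\{v\in V : v\le \max\nolimits_{\le} X \text{ for every order $\le$ of } Q\}.
\]
This is the closure operator of the convex geometry generated by the orders, in the sense of Edelman and Jamison~\cite{EJ}.
An initial segment of an order of $Q$ contains the hull of each of its non-empty subsets.
The maximum of an order belongs to $\hull{X}$ only if it belongs to $X$.
We write $\hull{x,y}$ for $\hull{\{x,y\}}$.

\begin{lemma}\label{lem:path}
Let $S$ be a face of $\Sigma(Q)$, possibly empty, each element of which is the maximum of some order of $Q$.
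Let $x,y\notin S$ be such that $S\cup\{x\}$ and $S\cup\{y\}$ are faces.
Then $\hull{S\cup\{x,y\}}\setminus S$ contains a sequence $x=v_0,v_1,\ldots,v_\ell=y$ such that every $S\cup\{v_{j-1},v_j\}$ is a face.
\end{lemma}

\begin{proof}
We use induction on the size of $\hull{S\cup\{x,y\}}$.
There is nothing to prove if $S\cup\{x,y\}$ is a face.
Otherwise choose a witness $w$ of this set with $\hull{S\cup\{w\}}$ as small as possible.
A witness is the maximum of no order, so $w\notin S$.
Moreover $w\ne x$, as $x$ would then be a witness of the face $S\cup\{y\}$, and likewise $w\neq y$.

Suppose that $S\cup\{w\}$ has a witness $w'$.
Then $w'$ is also a witness of $S\cup\{x,y\}$, and $\hull{S\cup\{w'\}}\subseteq\hull{S\cup\{w\}}$.
In an order where $w$ is above $S$ we have $w'<w$, so the inclusion is strict.
This contradicts the choice of $w$, hence $S\cup\{w\}$ is a face.

In an order where $y$ is above $S\cup\{x\}$ we have $w<y$.
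So $\hull{S\cup\{x,w\}}$ is a subset of $\hull{S\cup\{x,y\}}$ that misses $y$.
Symmetrically, $\hull{S\cup\{w,y\}}$ is a subset that misses $x$.
We conclude by applying the induction hypothesis to $x,w$ and to $w,y$.
\end{proof}

\section{TD-Delaunay complexes}\label{sec:td}

Let $H_k=\{x\in\RR^k : x_1+\cdots+x_k=1\}\simeq\RR^{k-1}$.
Point sets $\PP\subset H_k$ are always finite and in \emph{general position}, meaning that two distinct points differ in every coordinate.
A set $F\subseteq\PP$ is a face of the \emph{TD-Delaunay complex} $\TDD(\PP)$ if some simplex of the form $\{u\in H_k : u_i\le c_i \text{ for all } i\}$ meets $\PP$ exactly in $F$ and has no point of $\PP$ in its interior.
The vertices and edges of $\TDD(\PP)$ form the \emph{TD-Delaunay graph} of $\PP$.
Sorting $\PP$ by each coordinate gives a proper $k$-representation $R(\PP)$.

\begin{theorem}[Gonçalves and Isenmann~\cite{GI}]\label{thm:gi}
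For every $\PP\subset H_k$ we have $\TDD(\PP)=\Sigma(R(\PP))$.
\end{theorem}

We use this identification throughout.
The conjecture of~\cite{Mary,EFKU} can be stated in three forms, from the strongest to the weakest.
The first two appear in~\cite{GI}, and the third is the case of graphs in the second.

\begin{conjecture}\label{conj}
Let $d\ge 2$.
\begin{enumerate}[(a)]
\item The supremum section of any $d$-representation is a TD-Delaunay complex of $H_d$.
\item Any complex $\Delta$ with $\dim_{DM}(\Delta)\le d$ is a subcomplex of a TD-Delaunay complex of $H_d$.
\item Any graph $G$ with $\dim_{DM}(G)\le d$ is a subgraph of a TD-Delaunay graph of $H_d$.
\end{enumerate}
\end{conjecture}

All three hold for $d\le 3$, and the main theorem of~\cite{GI} is that (a) fails for $d=4$.
The next definition measures how badly (a) fails.

\begin{definition}
The \emph{TD-Delaunay dimension} $\tau(\Delta)$ of a supremum section $\Delta$ is the least $k$ such that $\Delta$ is isomorphic to a TD-Delaunay complex of $H_k$.
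We denote by $t_d(n)$ the maximum of $\tau(\Sigma(R))$ over the proper $d$-representations $R$ on $n$ elements.
\end{definition}

A TD-Delaunay complex of $H_k$ is also one of $H_{k+1}$, as a coordinate can be split into two equal halves.
So this agrees with the definition of $t_d(n)$ in the introduction.

\begin{proposition}\label{prop:upper}
Let $R$ be a $d$-representation on a set $V$ with $n$ elements.
\begin{enumerate}[(a)]
\item $\Sigma(R)$ is a subcomplex of a TD-Delaunay complex of $H_{d+1}$.
\item If $R$ is proper, then $\Sigma(R)$ is a TD-Delaunay complex of $H_{n+d}$. Hence $t_d(n)\le n+d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_i(x)\in\II1n$ be the rank of $x$ in $\le_i$.

(a) Give $x$ the coordinates $(n+1)^i r_i(x)$ for $i\in\II1d$, and a last coordinate that makes the sum equal to $1$.
These points are in general position, and their representation is $R$ with one more order.

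(b) For $v,x\in V$ let
\[
\psi_v(x)=\max\bigl(\{0\}\cup\{d\,r_i(x)+i : x>_i v\}\bigr).
\]
Then $\psi_v(v)=0$, and $\psi_v(x)>0$ for $x\ne v$ because $R$ is proper.
A positive value determines $i$ and $r_i(x)$, so $\psi_v$ is injective and defines a linear order starting with $v$.

Let $w$ be a witness of a set $F$ in $R$.
We claim that $\psi_v(w)<\max_F\psi_v$.
This is clear if $w=v$, since $F$ has an element other than $w$.
Otherwise $\psi_v(w)=d\,r_i(w)+i$ for some $i$ with $w>_iv$, and an element $x\in F$ with $x>_iw$ satisfies $\psi_v(x)>\psi_v(w)$.
So adding the $n$ orders defined by the $\psi_v$ to $R$ does not change the supremum section.

Put $s=\sum_i r_i+\sum_v\psi_v\ge 1$, and for each $v$ replace the value $\psi_v(v)=0$ by $1-s(v)\le 0$.
No order is modified, and the $n+d$ functions now sum to $1$ on every element.
We take them as coordinates.
\end{proof}

Our lower bounds rest on the following obstruction.
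It is a reformulation of the easy direction of the multi-flow criterion of~\cite{GI}, in which $\mu$ plays the role of the divergence.

\begin{lemma}\label{lem:weights}
Let $\PP\subset H_k$, and let $\mu:\PP\to\RR$ be a non-zero weight function of total weight $0$.
Then some order of $R(\PP)$ has an initial segment of positive weight.
\end{lemma}

\begin{proof}
Suppose not, and fix $i$.
List the points as $p^1,\ldots,p^n$ by increasing $i$-th coordinate, and let $s_j=\mu(p^1)+\cdots+\mu(p^j)$.
The $s_j$ are non-positive and not all zero, and $s_n=0$. Therefore
\[
\sum_{p\in\PP}\mu(p)\,p_i=-\sum_{j<n}s_j\,(p^{j+1}_i-p^j_i)>0 .
\]
Summing over $i$ gives $\sum_p\mu(p)>0$, a contradiction.
\end{proof}

\section{Staircases}\label{sec:stair}

To bound $\tau(\Delta)$ from below we must control every representation of $\Delta$, with any number of orders.
In this section $R$ is a proper $d$-representation on $W$ with $d\ge 4$, and $\Delta=\Sigma(R^+)$ has vertex set $V=W\cup M$.

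\begin{lemma}\label{lem:outer}
Let $Q$ be a representation on $V$ such that $\Delta\subseteq\Sigma(Q)$ and such that the faces of $\Sigma(Q)$ have at most $d$ elements.
Then the set of maxima of the orders of $Q$ is $M$.
\end{lemma}

\begin{proof}
We work with chains modulo $2$.
Let $z$ be the sum of the faces $M\setminus\{M_i\}$, and let $c$ be the sum of the facets of $\Delta$.
By Theorem~\ref{thm:scarf} we have $\partial c=z$.
The complex $\Sigma(Q)$ is contractible and has no face of dimension $d$, so it has no non-zero $(d-1)$-cycle.
Hence $c$ is its only chain with boundary $z$.

Let $C=\hull{M}$, the hull being taken in $Q$.
Any witness of a subset of $C$ lies in $C$.
So the subcomplex of $\Sigma(Q)$ induced by $C$ is the supremum section of the restriction of $Q$ to $C$, and it is contractible.
The cycle $z$ is a boundary in this subcomplex, which therefore contains every facet of $\Delta$.
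Thus $C=V$, and the maximum of every order lies in $M$.

Conversely, $M_i$ dominates the face $M\setminus\{M_i\}$ in some order, and the maximum of this order can only be $M_i$.
\end{proof}

\begin{definition}
For $i\neq j$, the \emph{staircase} of the orders $\le_i$ and $\le_j$ of $R$ is the sequence, sorted by $\le_i$, of the elements of $W$ that are not above another element in both orders.
\end{definition}

The order $\le_j$ reverses this sequence.
Its elements are the vertices of $\Sigma(\le_i,\le_j)$, and every edge of this complex joins two consecutive elements.

\begin{proposition}\label{prop:rigid}
Let $Q$ be any representation on $V$ with $\Sigma(Q)=\Delta$, and take hulls in $Q$.
\begin{enumerate}[(a)]
\item For $x,y\in W$, the hull $\hull{x,y}$ contains an $xy$-path of $\Sigma(R)$.
\item If $y$ lies strictly between $x$ and $z$ on a staircase of $R$, then $z\notin\hull{x,y}$.
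\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:outer}, every outer vertex is the maximum of some order of $Q$.
In particular $\hull{x,y}\subseteq W$, and (a) is Lemma~\ref{lem:path} with $S=\emptyset$.

For (b), let the staircase be that of $\le_i$ and $\le_j$, and let $S=M\setminus\{M_i,M_j\}$.
Consider a non-empty set $F\subseteq W$.
In $R^+$ every outer vertex dominates $S\cup F$, while an inner vertex can dominate it only in the orders $i$ and $j$, where $S$ is below $W$.
So $S\cup F\in\Delta$ if and only if $F\in\Sigma(\le_i,\le_j)$.

Apply Lemma~\ref{lem:path} to $S$, $x$ and $z$.
As $M_i$ and $M_j$ are not in $\hull{S\cup\{x,z\}}$, we obtain a walk from $x$ to $z$ in $\Sigma(\le_i,\le_j)$.
This walk passes through $y$, so $y\in\hull{S\cup\{x,z\}}$.
Now $S\cup\{x\}$ is a face, so some order of $Q$ has $y$ above $S\cup\{x\}$.
In this order $x<y<z$, and thus $z\notin\hull{x,y}$.
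\end{proof}

Our examples are assembled as follows.
Declare each index of $\II1d$ to be \emph{forward} or \emph{backward}, both kinds being present.
Given proper $d$-representations on disjoint sets $B_1,\ldots,B_m$, called \emph{blocks}, their \emph{concatenation} lists the blocks as $B_1,\ldots,B_m$ in the forward orders and as $B_m,\ldots,B_1$ in the backward orders.
Each block keeps its own orders.
The concatenation is proper.
The staircase of a forward order and a backward order consists of the corresponding staircases of $B_1,\ldots,B_m$, one after the other.

\begin{lemma}\label{lem:private}
Let $p$ be an element of a block $B$.
Suppose that some $\lambda\in B$ is below $p$ in all forward orders, and that some $\rho\in B$ is below $p$ in all backward orders.
Then, in the supremum section of the concatenation, all the neighbors of $p$ lie in $B$.
\end{lemma}

\begin{proof}
The element $\lambda$ is a witness of $\{x,p\}$ for $x$ in an earlier block, and $\rho$ is one for $x$ in a later block.
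\end{proof}

\section{Linear lower bounds}\label{sec:lower}

Both proofs in this section show that many different inner vertices must each be the smallest inner vertex of some order.
The block used in the first one consists of the four inner vertices of the example of~\cite{GI}.
The choice of forward and backward orders is what allows Proposition~\ref{prop:rigid} to be applied.

\begin{theorem}\label{thm:main}
For all $n>d\ge 4$, there is a proper $d$-representation on $n$ elements whose supremum section $\Delta$ triangulates a $(d-1)$-simplex and satisfies
\[
\tau(\Delta)\ge\left\lfloor\frac{n-d}{4}\right\rfloor .
\]
Consequently $t_d(n)=\Theta(n)$ for every fixed $d\ge 4$.
\end{theorem}

\begin{proof}
Consider the following block, in which each order increases from left to right:
\[
\begin{array}{c|cccc|l}
\le_1 & e & g & f & h & \text{forward}\\
\le_2 & f & h & e & g & \text{forward}\\
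\le_3 & f & g & e & h & \text{backward}\\
\le_4 & e & h & f & g & \text{backward}
\end{array}
\]
The orders $\le_5,\ldots,\le_d$ are forward copies of $\le_1$.
The staircase of $\le_1$ and $\le_3$ is $e,g,f$, and the staircase of $\le_2$ and $\le_4$ is $f,h,e$.
Let $m=\lfloor (n-d)/4\rfloor$.
Let $R$ be the concatenation of $m$ copies of this block and of $n-d-4m$ one-element blocks, and let $\Delta=\Sigma(R^+)$.

In each copy, $e$ is a witness of $\{g,h\}$.
Lemma~\ref{lem:private} applies to $g$ with $(\lambda,\rho)=(e,f)$, and to $h$ with $(\lambda,\rho)=(f,e)$.
So the only possible neighbors of $g$ and $h$ in $\Sigma(R)$ are the vertices $e$ and $f$ of the same copy.
Every inner vertex that is not a copy of $g$ or $h$ lies on both of the above staircases of $R$.

Suppose that $\Delta=\TDD(\PP)$ with $\PP\subset H_k$, and take hulls in $Q=R(\PP)$.
Fix a copy $B=\{e,f,g,h\}$, and an order $\le$ of $Q$ whose smallest inner vertex $u$ is not in $B$.
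We claim that in this order
\begin{equation}\label{eq:match}
(e<g \text{ and } f<h)\qquad\text{or}\qquad (f<g \text{ and } e<h).
\end{equation}
Let $z$ be the smaller of $g$ and $h$.
By Proposition~\ref{prop:rigid}(a), $\Sigma(R)$ has a $uz$-path all of whose vertices are at most $z$.
This path contains a vertex $x\notin B$ with a neighbor in $B$.
Then $x<g$ and $x<h$, and $x$ lies on both staircases.

Assume that $x$ is in an earlier block than $B$.
On the first staircase $g$ lies between $x$ and $f$, so $f\notin\hull{x,g}$ by Proposition~\ref{prop:rigid}(b).
But $\hull{x,g}$ contains an $xg$-path of $\Sigma(R)$, and hence a neighbor of $g$.
Thus $e\in\hull{x,g}$, which gives $e<g$.
On the second staircase $h$ lies between $x$ and $e$, and the same argument gives $f<h$.
If $x$ is in a later block, the roles of $e$ and $f$ are exchanged, and we get $f<g$ and $e<h$.
This proves~(\ref{eq:match}).

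By~(\ref{eq:match}), the coordinate $i$ that defines this order satisfies $e_i+f_i<g_i+h_i$.
This cannot hold for all $i$, since both sides sum to $2$.
So each of the $m$ copies contains the smallest inner vertex of some order of $Q$, and $k\ge m$.
The last assertion follows with Proposition~\ref{prop:upper}(b).
\end{proof}

\begin{corollary}\label{cor:sub}
Conjecture~\ref{conj}(b), and hence also Conjecture~\ref{conj}(a), fails for every $d\ge 4$.
\end{corollary}

\begin{proof}
Take the complex $\Delta$ of Theorem~\ref{thm:main} with $n=5d+4$, so that $\tau(\Delta)>d$.
Suppose that $\Delta\subseteq\TDD(\PP)$ with $\PP\subset H_d$.
We may delete the points that are not vertices of $\Delta$.
By Lemma~\ref{lem:outer}, we can number the orders of $Q=R(\PP)$ so that $M_i$ is the maximum of the $i$-th one.
An inner vertex can then dominate the face $M\setminus\{M_i\}$ only in the $i$-th order, so $Q$ is a suspension.
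By Theorem~\ref{thm:scarf}, the sum of the facets of $\Sigma(Q)$ has the same boundary as the sum of the facets of $\Delta$.
These two chains are equal, as seen in the proof of Lemma~\ref{lem:outer}.
Hence $\Delta=\TDD(\PP)$, a contradiction.
\end{proof}

With more orders, we can force almost every vertex to be the smallest inner vertex of an order of its own.

\begin{theorem}\label{thm:sharp}
Let $K\ge 5$ be an integer and let $n>d\ge 16K^8$. Then
\[
\Bigl(1-\frac5K\Bigr)(n-d)-4K^4\;\le\; t_d(n)\;\le\; n+d .
\]
In particular, $t_d(n)=(1+o(1))n$ when $d\to\infty$ and $d=o(n)$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}(b).
For the lower bound, choose a prime $q$ with $K^2\le q\le 2K^2$.

\medskip\noindent\emph{The block.}
Its ground set is $U\cup N$, where $U=\mathbb{F}_q^2$ and $N=\{a_1,\ldots,a_K,b_1,\ldots,b_K\}$.
Assign to each point of $U$ a \emph{class} in $\II1K$, so that each class has at most $\lceil q^2/K\rceil$ points.
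The elements $a_t$ and $b_t$ are given class $t$.
Assign also to the elements of $N$ pairwise distinct directions of lines of $\mathbb{F}_q^2$.

We color each pair $\{g,h\}\subseteq U$ with an element $c(g,h)\in N$ whose class differs from those of $g$ and $h$.
Whenever the direction of the line $gh$ is assigned to such an element, we choose that element.
There are only $q$ lines in each direction, so:
\begin{itemize}
\item[$(*)$] for every $w\in N$, any $q+1$ points of $U$ outside the class of $w$ include a pair of color $w$.
\end{itemize}

For each pair $\{g,h\}$, with color $w=c(g,h)$, form the sequence
\[
\sigma_{gh}:\quad \text{the $a_t$ other than $w$},\quad g,\ w,\ h,\quad \text{the $b_t$ other than $w$}.
\]
The pair contributes two orders.
The forward one starts with $\sigma_{gh}$, and the backward one starts with the reverse of $\sigma_{gh}$.
In both, the remaining points of $U$ come last, in any order.
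The staircase of these two orders is $\sigma_{gh}$.
This makes $q^2(q^2-1)\le d$ orders, and we repeat one of them to have exactly $d$.
Any two elements of the block lie on a common staircase, so the block is proper.

Let $m=\lfloor (n-d)/(q^2+2K)\rfloor$.
Let $R$ be the concatenation of $m$ copies of the block and of enough one-element blocks to reach $n-d$ elements, and let $\Delta=\Sigma(R^+)$.
Suppose that $\Delta=\TDD(\PP)$ with $\PP\subset H_k$, take hulls in $Q=R(\PP)$, and fix a copy $U\cup N$ of the block.

\medskip\noindent\emph{Neighbors and hulls.}
The color $c(g,h)$ is a witness of $\{g,h\}$ in $R$.
Indeed, it lies between $g$ and $h$ in the orders contributed by this pair, and in every other order one of $g,h$ is above all of $N$.
Next, a point $p\in U$ of class $t$ is above $a_t$ in all forward orders and above $b_t$ in all backward orders, because no pair containing $p$ has color $a_t$ or $b_t$.
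By Lemma~\ref{lem:private}, all the neighbors of $p$ in $\Sigma(R)$ therefore lie in $N$.

It follows from Proposition~\ref{prop:rigid}(a) that $\hull{g,h}$ meets $N$.
Proposition~\ref{prop:rigid}(b), applied to the staircase through $\sigma_{gh}$, excludes from this hull every element of $N$ other than $c(g,h)$.
Hence $c(g,h)\in\hull{g,h}$.
Together with $(*)$, this gives:
\begin{itemize}
\item[$(**)$] if an initial segment of an order of $Q$ misses $w\in N$, then it contains at most $q$ points of $U$ outside the class of $w$.
\end{itemize}

\medskip\noindent\emph{The weights.}
Let $Y$ be the set of points of $U$ that are the smallest inner vertex of no order of $Q$.
We claim that $|Y|<4q^2/K$.
Suppose not.
Give weight $1/|Y|$ to each point of $Y$, weight $-1/(2K)$ to each element of $N$, and weight $0$ to all other vertices.
Let $X$ be an initial segment of an order of $Q$, and let $j=|X\cap N|$.
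We check that the weight of $X$ is not positive.
\begin{itemize}
\item Let $j=0$. If $X$ contained a point $p\in Y$, it would also contain the smallest inner vertex $u\ne p$ of the order.
It would then contain a $up$-path of $\Sigma(R)$, and so an element of $N$. Thus $X$ has weight $0$.
\item Let $1\le j\le 2K-3$. Then $X$ misses two elements of $N$ of different classes, and $(**)$ gives $|X\cap U|\le 2q$.
The weight of $X$ is at most $\frac{K}{2q}-\frac1{2K}\le 0$.
\item Let $2K-2\le j\le 2K-1$. Then $(**)$ gives $|X\cap U|\le q+q^2/K+1\le 2q^2/K\le |Y|/2$, while $j/(2K)\ge 1/2$.
\item Let $j=2K$. Then $X$ contains all the negative weight.
\end{itemize}
This contradicts Lemma~\ref{lem:weights} and proves the claim.

Each of the $m$ copies thus contains the smallest inner vertex of at least $(1-4/K)q^2$ orders of $Q$.
Using $K^4\le q^2\le 4K^4$, we obtain
\[
k\ge\Bigl(1-\frac4K\Bigr)q^2\Bigl(\frac{n-d}{q^2+2K}-1\Bigr)\ge\Bigl(1-\frac5K\Bigr)(n-d)-4K^4 .
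\]
For the last assertion take $K=\lfloor (d/16)^{1/8}\rfloor$, so that $4K^4\le\sqrt d$.
\end{proof}

\section{A counter-example for graphs}\label{sec:graph}

We now disprove Conjecture~\ref{conj}(c) for $d=4$.
The previous arguments use faces of size three or more, and they no longer apply when only edges are prescribed.
We will replace a face on four vertices by a large graph joined to these vertices.

Let $D\subset\RR^2$ be a finite set of points $p=(x_p,y_p)$ with distinct abscissas and distinct ordinates.
In the \emph{Hasse diagram} of $D$, two points are adjacent if one is smaller than the other in both coordinates and the axis-parallel rectangle that they span contains no third point of $D$.
We need the following result; quantitative versions are given in~\cite{CPST,Tomon}.

\begin{theorem}[K\v{r}\'i\v{z} and Ne\v{s}et\v{r}il~\cite{KN}]\label{thm:kn}
For every $r$, there is such a set $D$ whose Hasse diagram has chromatic number greater than $r$.
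\end{theorem}

Call a $4$-representation \emph{balanced} if, for any two distinct elements, each one is above the other in exactly two orders.

\begin{lemma}\label{lem:ramsey}
For all $r$ and $s$, there are a graph $\Gamma$ and a balanced $4$-representation $R_\Gamma$ on its vertex set such that $\Gamma\subseteq\Sigma(R_\Gamma)$, and such that every $r$-coloring of the vertices of $\Gamma$ contains a monochromatic complete tripartite graph $K_{s,s,s}$.
\end{lemma}

\begin{proof}
Let $D$ be given by Theorem~\ref{thm:kn}.
The vertex set of $\Gamma$ is $D\times D\times\II1{rs}$.
Two vertices $(p,q,\ell)$ and $(p',q',\ell')$ are adjacent if $pp'$ is an edge of the Hasse diagram, or if $p=p'$ and $qq'$ is an edge of the Hasse diagram.

Consider an $r$-coloring.
Give each pair $(p,q)$ a color that appears on $s$ of the vertices $(p,q,\ell)$.
For each $p$ there is an edge $qq'$ such that $(p,q)$ and $(p,q')$ have the same color, and we give this color to $p$.
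Some edge $pp'$ is then monochromatic.
This yields a monochromatic $K_{s,s,s,s}$ in $\Gamma$.

The orders of $R_\Gamma$ sort the vertices $(p,q,\ell)$ lexicographically according to the following keys:
\[
\le_1:(x_p,\,x_q,\,\ell),\qquad
\le_2:(y_p,\,-x_q,\,-\ell),\qquad
\le_3:(-x_p,\,y_q,\,-\ell),\qquad
\le_4:(-y_p,\,-y_q,\,\ell).
\]
In each of the three positions the keys form two opposite pairs, so $R_\Gamma$ is balanced.
Let $v=(p,q,\ell)$ and $v'=(p',q',\ell')$ be adjacent.
We check that every vertex $w=(p'',q'',\ell'')$ dominates $\{v,v'\}$.

Suppose first that $pp'$ is an edge, with $p$ smaller than $p'$.
If $p''\notin\{p,p'\}$, then $p''$ lies outside the rectangle spanned by $p$ and $p'$, so $w$ is above $v$ and $v'$ in some order.
If $p''=p$, then $w$ is above $v'$ in $\le_3$ and $\le_4$.
These two orders are opposite on the vertices with first entry $p$, so $w\ge v$ in one of them.
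The case $p''=p'$ is symmetric, with $\le_1$ and $\le_2$.

Suppose now that $p=p'$ and that $qq'$ is an edge, with $q$ smaller than $q'$.
If $p''\ne p$, then $w$ is above $v$ and $v'$ in two orders.
So let $p''=p$.
If $q''\notin\{q,q'\}$, we conclude as before with the rectangle spanned by $q$ and $q'$.
If $q''=q$, then $w$ is above $v'$ in $\le_2$ and $\le_4$, which are opposite on the vertices starting with $(p,q)$.
The case $q''=q'$ is symmetric, with $\le_1$ and $\le_3$.
\end{proof}

Two disjoint sets are \emph{separated} in an order if one lies entirely below the other.

\begin{lemma}\label{lem:octa}
Let $Q$ be a $4$-representation, and let $X,Y,Z$ be disjoint sets of size $2$ that are pairwise separated in every order.
Suppose that $\Sigma(Q)$ contains the complete tripartite graph with parts $X,Y,Z$.
Then no two orders of $Q$ are opposite on $X\cup Y\cup Z$.
\end{lemma}

\begin{proof}
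Suppose that $\le_1$ and $\le_2$ are opposite on this set, with $X<_1Y<_1Z$.
An element of $Y$ dominates the edges between $X$ and $Z$, and it cannot do so in $\le_1$ or $\le_2$.
So we may assume that $Y$ is above $X$ and $Z$ in $\le_3$.

Write $X=\{x,x'\}$ with $x<_2x'$.
The vertex $x$ can dominate an edge from $x'$ to $Y$ only in $\le_4$, so $Y<_4X$.
Write $Z=\{z,z'\}$ with $z<_1z'$.
The vertex $z$ can dominate an edge from $z'$ to $Y$ only in $\le_4$, so $Y<_4Z$.

Finally write $Y=\{y,y'\}$ with $y<_3y'$.
Then $y$ can dominate $\{y',x\}$ only in $\le_1$, and it can dominate $\{y',z\}$ only in $\le_2$.
So $y$ is above $y'$ in both orders, a contradiction.
\end{proof}

From now on, $\Gamma$ and $R_\Gamma$ are those of Lemma~\ref{lem:ramsey} for $r=2^{16}$ and $s=2^{13}$.
To \emph{attach} $\Gamma$ to a set $T$ of vertices means to add a new copy of $\Gamma$, together with all the edges between this copy and $T$.

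\begin{lemma}\label{lem:gadget}
Let $Q$ be a $4$-representation such that $\Sigma(Q)$ contains a copy of $\Gamma$ attached to a set $T$ of four vertices.
Then one can write $T=\{t_1,t_2,t_3,t_4\}$ and find a vertex $z$ of the copy such that
\[
t_j<_i z<_i t_i\qquad\text{for all } i\neq j .
\]
\end{lemma}

\begin{proof}
Color each vertex $z$ of the copy by the set of pairs $(t,i)$ with $t\in T$ and $t>_iz$.
There are at most $2^{16}$ colors, so there is a monochromatic $K_{s,s,s}$.

Two disjoint sets of equal even size in a linear order have separated subsets of half that size.
Indeed, one can take the lower half of one set and the upper half of the other.
We apply this to each of the three pairs of parts in each of the four orders, halving all three parts each time.
After twelve steps we are left with parts $X,Y,Z$ as in Lemma~\ref{lem:octa}.
Put $L=X\cup Y\cup Z$.
For each $t\in T$, the set $O_t=\{i : t>_iz\}$ is the same for all $z\in L$.

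For distinct $z,z'\in L$, the vertex $z$ dominates the edge $\{z',t\}$.
So $z$ is above $z'$ in some order whose index is not in $O_t$, and symmetrically $z'$ is above $z$ in such an order.
Thus $|O_t|\le 2$, and in case of equality the two remaining orders are opposite on $L$.
By Lemma~\ref{lem:octa} we get $|O_t|\le 1$.

Fix $z\in L$.
For distinct $t,t'\in T$, the vertex $t$ dominates the edge $\{t',z\}$.
So $O_t$ consists of a single index $i$, and $t>_it'$.
These indices are therefore distinct for the four elements of $T$, which is the desired conclusion.
\end{proof}

We can now define the graph.
Its core is the example of~\cite{GI} with the vertices $g$ and $h$ deleted.

\begin{theorem}\label{thm:graph}
Let $A$ and $B$ be disjoint sets of three vertices.
Let $G$ be obtained from the complete graph on $A\cup B$ by attaching $\Gamma$ to each of the nine sets formed by two vertices of $A$ and two vertices of $B$.
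Then $G$ has Dushnik-Miller dimension $4$, and it is not a subgraph of any TD-Delaunay graph of $H_4\simeq\RR^3$.
\end{theorem}

\begin{proof}
We call the nine sets \emph{cells}.

\medskip\noindent\emph{The dimension is $4$.}
The graph $G$ is not planar, so $\dim_{DM}(G)\ge 4$ by Schnyder's theorem.
By Theorem~\ref{thm:ossona}, it remains to find a $4$-representation whose supremum section contains $G$.
Write $A=\{M_1,M_2,u\}$ and $B=\{M_3,M_4,v\}$, and start with
\[
\begin{array}{c|cccccc}
\le_1 & M_2 & M_3 & M_4 & u & v & M_1\\
\le_2 & M_1 & M_3 & M_4 & u & v & M_2\\
\le_3 & M_1 & M_2 & M_4 & v & u & M_3\\
\le_4 & M_1 & M_2 & M_3 & v & u & M_4
\end{array}
\]
The eight cells other than $M=\{M_1,M_2,M_3,M_4\}$ are faces, and they cover all pairs of $A\cup B$.
We treat these eight cells one after the other.

Let $T$ be such a cell, still a face of the current representation.
We can write $T=\{t_1,\ldots,t_4\}$, where $t_i$ is the maximum of $T$ in $\le_i$.
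For each $i$, insert a new copy of $\Gamma$ immediately below $t_i$ in $\le_i$, sorted by the $i$-th order of $R_\Gamma$.

Every former face $F\ne T$ remains a face.
Indeed, if a new vertex is a witness of $F$, then $\max_{\le_i}F\ge_i t_i$ for all $i$.
So $t_i$ can dominate $F$ only in $\le_i$, and it is then the maximum of $F$ in this order.
This gives $T\subseteq F$, that is, $F=T$.

The new edges are faces as well.
An old vertex dominates $T$ in some order, and in this order it dominates every new edge.
A new vertex $z'$ dominates the edges of the copy because $\Gamma\subseteq\Sigma(R_\Gamma)$.
It also dominates each edge $\{z,t_j\}$.
Indeed $z'\ge z$ in at least two orders, one of which has an index $i\neq j$, and there $z'>_it_j$.

After these eight steps, $M_i$ is still the maximum of $\le_i$, and the other elements of $M$ are still its three smallest elements.
We insert the last copy of $\Gamma$, again sorted by $R_\Gamma$.
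In $\le_1$ and $\le_2$ it goes immediately below the maximum, and in $\le_3$ and $\le_4$ it goes immediately above the three smallest elements.
A new vertex dominates every old edge avoiding $M_1$ in $\le_1$, every old edge avoiding $M_2$ in $\le_2$, and the edge $M_1M_2$ in $\le_3$.
The vertices of $M$ dominate every set.
Any other old vertex dominates the edges of the copy in $\le_3$, and it dominates an edge $\{z,M_j\}$ in $\le_3$ or $\le_4$, choosing an index different from $j$.
The new vertices dominate the new edges as before.
Hence $G$ is contained in the supremum section.

\medskip\noindent\emph{There is no realization in $H_4$.}
Suppose that $G\subseteq\TDD(\PP)$ with $\PP\subset H_4$, and consider the orders of $R(\PP)$.
By Lemma~\ref{lem:gadget}, each element of a cell is the maximum of this cell in exactly one order.
Let $m_i$ be the maximum of $A\cup B$ in $\le_i$.
Every vertex of $A\cup B$ lies in a cell, so $m_1,\ldots,m_4$ are distinct.
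Let $e$ and $f$ be the two remaining vertices of $A\cup B$.

Assume that $e$ and $f$ belong to the same triple.
After renumbering the orders, the other triple is $\{m_1,m_2,m_3\}$, and we may assume that $f<_4e$.
In the cell $\{m_1,m_2,e,f\}$, the maxima for $\le_3$ and $\le_4$ are $f$ and $e$, so $e<_3f$.
The cells $\{m_1,m_3,e,f\}$ and $\{m_2,m_3,e,f\}$ give in the same way $e<_2f$ and $e<_1f$.
Then $e$ is a witness of the edge $\{f,m_4\}$, a contradiction.

After renumbering, the triples are therefore $\{m_1,m_2,e\}$ and $\{m_3,m_4,f\}$.
Let $g$ and $h$ be the vertices provided by Lemma~\ref{lem:gadget} for the cells $\{m_1,m_3,e,f\}$ and $\{m_2,m_4,e,f\}$ respectively.
In every order, $g$ is above the three smallest elements of its cell, and so is $h$.
Thus in $\le_1$ and $\le_3$, the vertex $g$ is above both $e$ and $f$, and $h$ is above the lower of the two.
In $\le_2$ and $\le_4$ the same holds with $g$ and $h$ exchanged.
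Hence $e_i+f_i<g_i+h_i$ for every $i\in\II14$.
This is impossible, since both sides sum to $2$.
\end{proof}

By Proposition~\ref{prop:upper}(a), the graph $G$ is a subgraph of a TD-Delaunay graph of $H_5\simeq\RR^4$.

\section{Conclusion}

For every $d\ge 4$, realizing all complexes of Dushnik-Miller dimension $d$ as subcomplexes of TD-Delaunay complexes takes exactly one dimension more than was conjectured (Proposition~\ref{prop:upper} and Corollary~\ref{cor:sub}).
Realizing the supremum sections themselves takes a dimension linear in the number of vertices.
Two questions remain open.

The first one is the constant for a fixed $d$.
Our bounds place $t_d(n)/n$ asymptotically between $\max\{1/4,\,1-O(d^{-1/8})\}$ and $1$.
We do not know its limiting value for any single $d\ge 4$.

The second one is Conjecture~\ref{conj}(c) for $d\ge 5$.
Lemma~\ref{lem:octa} is specific to four orders, and we have not found an analogue of Lemma~\ref{lem:gadget} with more orders.

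\begin{thebibliography}{99}

\bibitem{BI} B.~Bauer and L.~Isenmann. Discrete Morse theory for the collapsibility of supremum sections. arXiv:1803.09577, 2018.

\bibitem{BPS} D.~Bayer, I.~Peeva, and B.~Sturmfels. Monomial resolutions. \emph{Math. Res. Lett.}, 5:31--46, 1998.

\bibitem{BGHI} N.~Bonichon, C.~Gavoille, N.~Hanusse, and D.~Ilcinkas. Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces. In \emph{Proc. WG 2010}, LNCS 6410, pages 266--278, 2010.

\bibitem{CPST} X.~Chen, J.~Pach, M.~Szegedy, and G.~Tardos. Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles. \emph{Random Structures Algorithms}, 34:11--23, 2009.

\bibitem{Chew} L.~P. Chew. There are planar graphs almost as good as the complete graph. \emph{J. Comput. System Sci.}, 39:205--219, 1989.

\bibitem{CD} L.~P. Chew and R.~L. Drysdale. Voronoi diagrams based on convex distance functions. In \emph{Proc. 1st Symposium on Computational Geometry}, pages 235--244, 1985.

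\bibitem{DM} B.~Dushnik and E.~W. Miller. Partially ordered sets. \emph{Amer. J. Math.}, 63:600--610, 1941.

\bibitem{EJ} P.~H. Edelman and R.~E. Jamison. The theory of convex geometries. \emph{Geom. Dedicata}, 19:247--270, 1985.

\bibitem{EFKU} W.~Evans, S.~Felsner, S.~G. Kobourov, and T.~Ueckerdt. Graphs admitting $d$-realizers: spanning-tree-decompositions and box-representations. In \emph{Proc. EuroCG}, 2014.

\bibitem{Felsner} S.~Felsner. Empty rectangles and graph dimension. arXiv:math/0601767, 2006.

\bibitem{FK} S.~Felsner and S.~Kappes. Orthogonal surfaces and their CP-orders. \emph{Order}, 25:19--47, 2008.

\bibitem{GI} D.~Gonçalves and L.~Isenmann. Dushnik-Miller dimension of TD-Delaunay complexes. \emph{European J. Combin.}, 88, 2020. arXiv:1803.09576.

\bibitem{KN} I.~K\v{r}\'i\v{z} and J.~Ne\v{s}et\v{r}il. Chromatic number of Hasse diagrams, eyebrows and dimension. \emph{Order}, 8:41--48, 1991.

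\bibitem{Mary} A.~Mary. Conjecture of 2010, as reported in~\cite{GI}.

\bibitem{Ossona} P.~Ossona de Mendez. Geometric realization of simplicial complexes. In \emph{Proc. Graph Drawing 1999}, LNCS 1731, pages 323--332, 1999.

\bibitem{Scarf} H.~Scarf. \emph{The Computation of Economic Equilibria}. Yale University Press, 1973.

\bibitem{Schnyder} W.~Schnyder. Planar graphs and poset dimension. \emph{Order}, 5:323--343, 1989.

\bibitem{Tomon} I.~Tomon. Box-Delaunay graphs of large chromatic number. arXiv:2609.01439, 2026.

\end{thebibliography}

\end{document}
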